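\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cd}{\mathcal{C}_{\mathsf{d}}}
\newcommand{\Var}{\mathcal{V}\mathsf{ar}}
\newcommand{\PosF}{\mathcal{P}\mathsf{os}_{\mathcal{F}}}
\newcommand{\CPS}{\mathsf{CPS}}
\newcommand{\PCPS}{\mathsf{PCPS}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\from}{\leftarrow}
\newcommand{\fromto}{\leftrightarrow}
\newcommand{\pto}{\rightrightarrows}
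\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\dn}{{\curlyvee}}

\title{Residual Systems for Compositional Confluence Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a compositional criterion for confluence and commutation of
left-linear term rewrite systems in which parallel critical pairs need only be
decreasing modulo a subsystem. Its side condition is the relative termination
of a residual system. This condition is void for the diagrams admitted by
Shintani and Hirokawa, so their three compositional criteria are special cases.
The criterion also shows that ordinary critical pairs suffice when the subsystem
copies subterms only finitely often, which strengthens the criterion by
critical-pair-closing systems. In particular, a left-linear system is confluent
if its critical pairs are joinable by a terminating subsystem. One example shows
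that all four extensions are strict, and counterexamples show that the side
condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A rewrite system is confluent if diverging computations can always be brought
together again. For left-linear term rewrite systems (TRSs), confluence is
usually proved by inspecting critical pairs. Shintani and Hirokawa~\cite{SH24}
gave three \emph{compositional} criteria of this kind. They infer confluence of
a TRS $\RR$ from confluence of a subsystem $\CC$, which may be established by
any method. The first asks that all \emph{parallel} critical pairs of $\RR$ be
$\CC$-convertible \cite[Theorem~5.4]{SH24}. The other two extend it by rule
labeling \cite[Theorem~6.5]{SH24} and by critical pair systems
\cite[Theorem~7.6]{SH24}. The criteria were later formalized and carried over to
commutation~\cite{HKST24}.

For \emph{ordinary} critical pairs, the best compositional result we know is the
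criterion by critical-pair-closing systems~\cite{OH14,HNvOO19}. It asks that the
critical pairs be $\CC$-convertible and that the duplicating rules of $\CC$
terminate relative to the whole of $\RR$. Whether the first criterion
of~\cite{SH24} subsumes it was left open in~\cite{SH24}.

In this paper we prove one criterion (Theorem~\ref{thm:main}) that strictly
contains all four. When a step outside $\CC$ competes with a $\CC$-step, the
diagrams of~\cite{SH24} require what is left of the former to start exactly at
the target of the latter. We let it start at any $\CC$-convertible term. This
alone is unsound, so we record the fate of the contracted redexes in a
\emph{residual system} and require a relative termination property of it. If
the new freedom is not used, the requirement is empty.

The main consequence is that parallel critical pairs are unnecessary when $\CC$
is \emph{copy-finite} (Theorem~\ref{thm:ordinary}). This is a property of $\CC$
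alone, and it holds whenever the duplicating rules of $\CC$ terminate relative
to $\CC$. As a special case we obtain:
\begin{quote}
\emph{A left-linear TRS is confluent if its critical pairs are joinable by a
terminating subsystem.}
\end{quote}
The remaining rules may be both duplicating and non-terminating.

The ideal statement would be the first criterion of~\cite{SH24} with the word
``parallel'' deleted. That statement is false. We show that it stays false if
$\CC$ is weakly normalizing and closes all parallel critical pairs up to any
fixed number of redexes. We do not obtain a necessary and sufficient condition.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:abstract} gives an abstract criterion, from which
Section~\ref{sec:main} derives the main theorem. Section~\ref{sec:old} recovers
the criteria of~\cite{SH24}, and Section~\ref{sec:ordinary} treats ordinary
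critical pairs. Section~\ref{sec:limits} contains the separating example, which
also answers the open question above negatively, and the counterexamples.
Section~\ref{sec:conclusion} discusses related work and open problems.

\section{Preliminaries}\label{sec:prelim}

We use the standard notions of rewriting~\cite{BN98}. A mirrored arrow denotes
the inverse relation. Relations $\to_1$ and $\to_2$ \emph{commute} if
${\from_1^*\cdot\to_2^*}\subseteq{\to_2^*\cdot\from_1^*}$. In that case
$({\from_1}\cup{\to_2})^*\subseteq{\to_2^*\cdot\from_1^*}$. A TRS is confluent
if it commutes with itself. For sets of rules $\DD$ and $\EE$ we put
${\to_{\DD/\EE}}={\to_\EE^*\cdot\to_\DD\cdot\to_\EE^*}$, and say that $\DD/\EE$
\emph{terminates} if this relation does. A rule is \emph{duplicating} if some
variable occurs more often on its right than on its left. The duplicating rules
of $\CC$ form the set $\Cd$.

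The parallel step $s\pto^P_\RR t$ contracts $\RR$-redexes at a possibly empty
set $P$ of parallel positions. We write $\Var(t,P)$ for the set of variables in
the subterms $t|_p$ with $p\in P$. Let $\#$ be a fresh unary symbol, called the
\emph{mark}. The \emph{marked target} of the step is
\[
t^P = t[\#(t|_p)]_{p\in P}.
\]

\begin{defi}
Let $\ell\to r$ be a rule and $P\subseteq\PosF(\ell)$ a non-empty set of
parallel positions. Let $\ell_p\to r_p$ be a rule for each $p\in P$, with all
rules renamed apart. If $\mu$ is a most general unifier of
$\{\ell_p\approx\ell|_p\}_{p\in P}$, then
\[
(\ell\mu)[r_p\mu]_{p\in P}\pfrom^P \ell\mu\to^\epsilon r\mu
\]
is a \emph{parallel critical peak}, and its two ends form a \emph{parallel
critical pair}. It is \emph{ordinary}, or simply \emph{critical}, if $|P|=1$.
\end{defi}

We do not exclude the root overlap of a rule with itself. Its two ends are
equal. Apart from the substitution $\theta$, the next lemma is
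\cite[Lemmata~3.11 and~6.4]{SH24}; see also~\cite{ZFM15}.

\begin{lem}\label{lem:dec}
Let $t\pfrom^P_\RR s\to^\epsilon_{\ell\to r}u$, where all rules are left-linear,
and let $P_0=P\cap\PosF(\ell)$. There are a peak
$t_0\pfrom^{P_0}_\RR s_0\to^\epsilon_{\ell\to r}u_0$ and substitutions
$\sigma,\tau,\theta$ with the following properties.
\begin{enumerate}
\item[(a)] If $P_0\neq\varnothing$, the peak is a parallel critical peak.
Otherwise $t_0=s_0=\ell$ and $u_0=r$.
\item[(b)] We have $s=s_0\sigma$, $u=u_0\sigma$, $t=t_0\tau$,
$t^P=t_0^{P_0}\theta$, and $x\sigma\to^*_\RR x\tau$ for all variables $x$.
\item[(c)] If $w\pto^Q_\RR v$ and $\Var(v,Q)\subseteq\Var(s_0,P_0)$, then there
is a step $w\sigma\pto_\RR v\tau$ with marked target $v^Q\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The redexes at $P_0$ and at the root give a solvable unification problem. A most
general unifier that involves only the variables of this problem yields the peak
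and $\sigma$. Call a variable $x$ of $\ell$ \emph{free} if
$x\notin\Var(\ell,P_0)$. By left-linearity, a free variable occurs in $s_0$ and
in $t_0$ only at its position $p_x$ in $\ell$, and it is not in
$\Var(s_0,P_0)$. As $P$ is parallel, every position in $P\setminus P_0$ lies at
or below $p_x$ for a free $x$. Put $x\tau=t|_{p_x}$ and $x\theta=t^P|_{p_x}$ for
free $x$, and let $\tau$ and $\theta$ agree with $\sigma$ on all other
variables. This gives (a) and (b).

Each $x\theta$ is the marked target of a step $x\sigma\pto_\RR x\tau$, and this
step is empty for $x\in\Var(s_0,P_0)$. For (c), contract the redexes at $Q$ in
$w\sigma$, and perform these steps at all variable occurrences of $w$ that are
not below $Q$.
\end{proof}

\section{Decreasing Diagrams with Ranked Steps}\label{sec:abstract}

Throughout, $i$ and $j$ range over $\{1,2\}$ with $i\neq j$. Let $L$ be a set
with a well-founded order $>$, and let $\to_{1,\alpha}$ and $\to_{2,\alpha}$ be
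relations on a common set for each $\alpha\in L$. Put
$\dn\alpha=\{\gamma\mid\alpha>\gamma\}$ and
$\dn\alpha\beta=\dn\alpha\cup\dn\beta$. For $K\subseteq L$, let $\fromto_{i,K}$
be the union of $\from_{i,\gamma}$ and $\to_{j,\gamma}$ over $\gamma\in K$. Thus
$\fromto_{j,K}$ is the inverse of $\fromto_{i,K}$. A peak
$t\from_{1,\alpha}s\to_{2,\beta}u$ is \emph{decreasing} if
\[
t\fromto^*_{1,\dn\alpha}\cdot\to^=_{2,\beta}\cdot\fromto^*_{1,\dn\alpha\beta}
\cdot\from^=_{1,\alpha}\cdot\fromto^*_{1,\dn\beta}u .
\]

\begin{thm}[\cite{vO08}]\label{thm:dd}
If all these peaks are decreasing, then $\bigcup_\alpha\to_{1,\alpha}$ and
$\bigcup_\alpha\to_{2,\alpha}$ commute.
\end{thm}

Now suppose that $L$ has a least element $0$, and write $\sim_i$ for
$\fromto^*_{i,\{0\}}$. Suppose also that every step $s\to_{i,\alpha}t$ with
$\alpha\neq0$ carries an ordinal, its \emph{rank}.

\begin{thm}\label{thm:abstract}
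The relations $\bigcup_\alpha\to_{1,\alpha}$ and $\bigcup_\alpha\to_{2,\alpha}$
commute if the following conditions hold.
\begin{enumerate}
\item[(A1)] The relations $\to_{1,0}$ and $\to_{2,0}$ commute.
\item[(A2)] Every peak $\from_{1,\alpha}\cdot\to_{2,\beta}$ with
$\alpha,\beta\neq0$ is decreasing.
\item[(A3)] Every peak $t\from_{i,\alpha}s\to_{j,0}u$ with $\alpha\neq0$ admits
a conversion
\[
t\fromto^*_{i,\dn\alpha}v\from_{i,\alpha}w\sim_i u
\]
in which the rank of the step from $w$ is at most the rank of the step from $s$,
and is smaller unless $w=u$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (A3) extends to peaks $t\from_{i,\alpha}s\to^*_{j,0}u$. Indeed, we can
apply it step by step as long as the rank does not drop. Once the rank drops,
the remaining steps become part of $\sim_i$. We call this extension $(\dagger)$,
and use it to prove two inclusions for $\alpha,\beta\neq0$:
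\begin{align}
{\from_{i,\alpha}\cdot\sim_i}&\subseteq
{\fromto^*_{i,\dn\alpha}\cdot\from_{i,\alpha}\cdot\from^*_{i,0}},\label{eq:one}\\
{\from_{1,\alpha}\cdot\sim_1\cdot\to_{2,\beta}}&\subseteq
{\fromto^*_{1,\dn\alpha}\cdot\from_{1,\alpha}\cdot\to_{2,\beta}\cdot
\fromto^*_{1,\dn\beta}}.\label{eq:two}
\end{align}

For \eqref{eq:one}, let $t\from_{i,\alpha}s\sim_i u$. We use induction on the
rank. By (A1) there is a $z$ with $s\to^*_{j,0}z\from^*_{i,0}u$. Then
$(\dagger)$ gives $t\fromto^*_{i,\dn\alpha}v\from_{i,\alpha}w\sim_i z$. If $w=z$
we are done. Otherwise the rank has dropped and $w\sim_i u$, so the induction
hypothesis applies.

For \eqref{eq:two}, let $t\from_{1,\alpha}s\sim_1s'\to_{2,\beta}u$. We use
induction on the pair of ranks, ordered componentwise. Take $z$ with
$s\to^*_{2,0}z\from^*_{1,0}s'$. Applying $(\dagger)$ on both sides gives
\[
t\fromto^*_{1,\dn\alpha}v\from_{1,\alpha}w\sim_1z\sim_1w'\to_{2,\beta}v'
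\fromto^*_{1,\dn\beta}u ,
\]
and neither rank has grown. If $w=z=w'$ we are done. Otherwise one rank has
dropped, and the induction hypothesis applies.

Define ${\Rightarrow_{i,0}}={\to^*_{i,0}}$, and
${\Rightarrow_{i,\alpha}}={\to^*_{i,0}\cdot\to_{i,\alpha}}$ for $\alpha\neq0$.
These relations contain the given ones and generate the same reductions. So it
suffices to show that every peak
$\Leftarrow_{1,\alpha}\cdot\Rightarrow_{2,\beta}$ is decreasing. If both labels
are $0$, this is (A1). If exactly one is $0$, it follows from \eqref{eq:one}. If
neither is $0$, apply \eqref{eq:two} and then (A2) to the peak in its middle.
Theorem~\ref{thm:dd} concludes the proof.
\end{proof}

If identity steps are added and all ranks are equal, Theorem~\ref{thm:abstract}
is the abstract principle \cite[Theorem~4.2]{SH24}. Note that (A2) does not
mention ranks. Steps with non-zero labels may therefore increase the ranks of
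other steps arbitrarily.

\section{Residual Systems}\label{sec:main}

We state the main theorem for commutation, as in~\cite{HKST24}. Confluence is
the case $\RR_1=\RR_2$. Fix the following data.
\begin{itemize}
\item Left-linear TRSs $\RR_1$ and $\RR_2$ with labeling functions
$\phi_i\colon\RR_i\to\NN$. We write $\to_{i,k}$ and $\pto_{i,k}$ for steps by
$\RR_i$-rules of label \emph{exactly} $k$. The rules of label $0$ form the
subsystem $\CC_i$.
\item An \emph{order pair} $(\succeq,\succ)$. This is a preorder and a
well-founded order on terms, both closed under contexts and substitutions, with
${\succeq\cdot\succ\cdot\succeq}\subseteq{\succ}$ and
$\RR_1\cup\RR_2\subseteq{\succeq}$. In the \emph{trivial} pair, $\succeq$ is
universal and $\succ$ is empty.
\end{itemize}
For $k>0$, a step of label $n$ with source $w$ is \emph{below $(s,k)$} if
\[
n=0,\qquad\text{or}\qquad s\succ w,\qquad\text{or}\qquad
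s\succeq w\text{ and }n<k .
\]
This notion is \emph{stable}: if a step is below $(s,k)$ and
$s'\succeq E[s\sigma]$ for a context $E$, then its $\sigma$-instance in $E$ is
below $(s',k)$.

When we close a peak whose left step belongs to $\RR_i$, backward steps are
taken from $\RR_i$ and forward steps from $\RR_j$. With this convention,
$\fromto_{s,k}$ denotes a step below $(s,k)$, and $\sim$ denotes a conversion by
steps of label $0$.

\begin{defi}
An \emph{upper peak} is a parallel critical peak
$t\pfrom^P_{i,k}s\to^\epsilon_{j,m}u$ with $k,m>0$. It is \emph{decreasing} if
there is a conversion
\begin{equation}\label{eq:upper}
t\fromto^*_{s,k}t'\pto_{j,m}\cdot\fromto^*_{s,\max(k,m)}v\pfrom^Q_{i,k}w
\fromto^*_{s,m}u
\end{equation}
with $s\succeq t'$, $s\succeq w$ and $\Var(v,Q)\subseteq\Var(s,P)$.
\end{defi}

\begin{defi}
Let $k>0$. A \emph{mixed peak} of type $(i,k)$ is a peak
$t\pfrom^P_{i,k}s\to_{j,0}u$ of one of two kinds. Either it is a parallel
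critical peak with the $\CC_j$-step at the root. Or $P=\{\epsilon\}$, and it is
the mirror image of an ordinary critical peak with the $\CC_j$-step below the
root. A \emph{closing} of the peak is a conversion
\[
t\fromto^*_{s,k}v\pfrom^Q_{i,k}w\sim u
\]
with $s\succeq w$ and $\Var(v,Q)\subseteq\Var(s,P)$. Its \emph{residual rule} is
$t^P\to v^Q$, where extra variables on the right are permitted. The closing is
\emph{descending} if $s\succ w$. Otherwise it is \emph{direct} if $w=u$, and
\emph{shifted} if $w\neq u$.

Given a closing for each mixed peak of type $(i,k)$, the \emph{residual system}
consists of the set $\KK_{i,k}$ of residual rules of the direct closings and the
set $\DD_{i,k}$ of residual rules of the shifted closings.
\end{defi}

\begin{thm}\label{thm:main}
The left-linear TRSs $\RR_1$ and $\RR_2$ commute if the following conditions
hold.
\begin{enumerate}
\item[(a)] The subsystems $\CC_1$ and $\CC_2$ commute.
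\item[(b)] Every upper peak is decreasing.
\item[(c)] The mixed peaks have closings such that
$\DD_{i,k}/(\KK_{i,k}\cup\CC_j)$ terminates for all $i$ and all $k>0$.
\end{enumerate}
\end{thm}

Before the proof we illustrate the definitions.

\begin{exa}
Let $\RR_1=\RR_2$ consist of the rule $\m{a}\to\m{c}$ with label $1$ and the
following subsystem $\CC$ with label $0$:
\[
\m{f}(\m{a},\m{a})\to\m{b}\qquad \m{b}\to\m{h}(\m{a})\qquad
\m{f}(\m{c},x)\to\m{h}(x)\qquad \m{f}(x,\m{c})\to\m{h}(x)
\]
Take the trivial order pair. The subsystem is weakly orthogonal, hence
confluent, and the only upper peak has equal ends. The mixed pairs
$(\m{f}(\m{c},\m{a}),\m{b})$ and $(\m{f}(\m{a},\m{c}),\m{b})$ are
$\CC$-convertible. This gives direct closings with the residual rules
$\m{f}(\#(\m{c}),\m{a})\to\m{b}$ and $\m{f}(\m{a},\#(\m{c}))\to\m{b}$. The last
mixed pair $(\m{f}(\m{c},\m{c}),\m{b})$ is not $\CC$-convertible, but it has the
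shifted closing
\[
\m{f}(\m{c},\m{c})\to\m{h}(\m{c})\pfrom^{\{1\}}\m{h}(\m{a})\sim\m{b} .
\]
Its residual rule $\m{f}(\#(\m{c}),\#(\m{c}))\to\m{h}(\#(\m{c}))$ lowers the
number of marks, and no other rule raises it. Hence the TRS is confluent.
\end{exa}

We treat peaks with two positive labels first.

\begin{lem}\label{lem:upper}
Assume condition (b), and let $t\pfrom^P_{i,k}s\pto^{P'}_{j,m}u$ with $k,m>0$.
Then there is a conversion of the form \eqref{eq:upper} with $s\succeq t'$ and
$s\succeq w$.
\end{lem}

\begin{proof}
We use structural induction on $s$ and distinguish three cases.
\begin{enumerate}
\item If $P$ or $P'$ is empty, the claim is trivial.
\item Suppose that one of the steps is a root step. The claim is symmetric, so
let $P'=\{\epsilon\}$ and apply Lemma~\ref{lem:dec}. If $P_0=\varnothing$, then
$t=\ell\tau\to_{j,m}r\tau\pfrom_{i,k}r\sigma=u$. Otherwise
$t_0\pfrom^{P_0}s_0\to u_0$ is an upper peak. Take its conversion
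\eqref{eq:upper}. Instantiate the part up to $v$ by $\tau$, and the part from
$w$ on by $\sigma$. Lemma~\ref{lem:dec}(c) supplies the step
$v\tau\pfrom_{i,k}w\sigma$. Since $s=s_0\sigma\succeq s_0\tau$, the conditions
on the order follow by stability.
\item Otherwise $s=f(s_1,\dots,s_n)$, and the induction hypothesis gives a
conversion for each argument. Combine these conversions segment by segment.
Parallel steps are combined into parallel steps. In the other three segments the
arguments are converted one after another. While one argument is converted,
every other argument $s_h$ rests at an end of its segment, which is a term
$\preceq s_h$. So stability applies again.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:abstract}. The labels are $0$ and the pairs $(a,k)$ of
a term $a$ and a number $k>0$. The label $0$ is least, and $(a,k)>(b,m)$ if
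$a\succ b$, or $a=b$ and $k>m$. The steps of label $0$ are the $\CC_i$-steps.
There is a step of label $(a,k)$ from $s$ to $t$ if $s=t$, or if $a\succeq s$
and $s\pto_{i,k}t$. Together these steps generate $\to^*_{\RR_i}$.

If $a\succeq s$, every step below $(s,k)$ has a label in $\dn(a,k)$. Indeed, a
step of rule label $n$ from $w$ has one of the labels $0$, $(w,n)$ and $(a,n)$,
according to the three cases of the definition. Hence (A2) follows from
Lemma~\ref{lem:upper}. Condition (A1) is (a).

It remains to define ranks and to verify (A3). Fix $i$ and $k$, and put
$\DD=\DD_{i,k}$ and $\EE=\KK_{i,k}\cup\CC_j$. By (c), every term $M$ with marks
has an ordinal height
\[
\hgt(M)=\sup\{\hgt(N)+1\mid M\to_{\DD/\EE}N\}.
\]
An $\EE$-step does not increase the height, and a $\DD$-step decreases it. The
rank of a step of label $(a,k)$ from $s$ to $t$ is $0$ if $s=t$. Otherwise it is
the least value of $\hgt(t^P)$ over all parallel steps $s\pto^P_{i,k}t$.

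Consider a peak as in (A3) with $\alpha=(a,k)$. If $t=s$, take $v=w=u$.
Otherwise $a\succeq s$, and we choose $s\pto^P_{i,k}t$ such that $\hgt(t^P)$ is
the rank. Let the $\CC_j$-step use the rule $\ell\to r$ at position $q$. In the
first two cases below, no position of $P$ is strictly above $q$, and we apply
Lemma~\ref{lem:dec} to the peak at $s|_q$.
\begin{enumerate}
\item Suppose $P_0=\varnothing$. Put $v=t[r\tau]_q$. Then
$t\to_{j,0}v\pfrom_{i,k}u$. The latter step has the marked target
$t^P[r\theta]_q$, which is a $\CC_j$-reduct of $t^P=t^P[\ell\theta]_q$. So (A3)
holds with $w=u$.

\item Suppose $P_0\neq\varnothing$. Then $t_0\pfrom^{P_0}s_0\to u_0$ is a mixed
peak. Let $t_0\fromto^*_{s_0,k}v_0\pfrom^Q_{i,k}w_0\sim u_0$ be its closing, and
put $v=t[v_0\tau]_q$ and $w=s[w_0\sigma]_q$. We have $s\succeq t[s_0\tau]_q$ and
$s\succeq w$. Stability and Lemma~\ref{lem:dec}(c) give
\[
t\fromto^*_{s,k}v\pfrom_{i,k}w\sim u .
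\]
Here the parallel step also contracts the redexes of $P$ that are parallel to
$q$. Its marked target is $t^P[v_0^Q\theta]_q$, which results from
$t^P=t^P[t_0^{P_0}\theta]_q$ by one application of the residual rule.

If the closing is direct, then $w=u$ and the rank does not grow. If it is
shifted, the rank drops. If it is descending, then $s\succ w$, so the parallel
step has the label $(w,k)<\alpha$. The whole conversion from $t$ to $u$ then has
labels in $\dn\alpha$, and we finish with the identity step at $u$, whose rank
is $0$.

\item Suppose that $q=pq'$ with $p\in P$, that the rule $\ell'\to r'$ is used at
$p$, and that $q'\notin\PosF(\ell')$. Write $s|_p=\ell'\sigma$. By
left-linearity $u|_p=\ell'\sigma'$, where $x\sigma\to^*_{j,0}x\sigma'$ for all
$x$. Put $v=t[r'\sigma']_p$. Then $t\to^*_{j,0}v\pfrom^P_{i,k}u$, and $v^P$ is a
$\CC_j$-reduct of $t^P$. So (A3) holds with $w=u$.

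\item In the remaining case $q=pq'$ with $p\in P$ and
$\epsilon\neq q'\in\PosF(\ell')$. The peak at $s|_p$ is then a $\sigma$-instance
of a mixed peak of the second kind. We argue as in case (2), with $p$ in place
of $q$ and with $\tau=\theta=\sigma$.\qedhere
\end{enumerate}
\end{proof}

\section{Rule Labeling and Critical Pair Systems}\label{sec:old}

We recall the criteria of~\cite{SH24} and show that they are instances of
Theorem~\ref{thm:main} without shifted closings. In such instances all sets
$\DD_{i,k}$ are empty, so the termination requirement in (c) is void.

\begin{thm}[{\cite[Theorem~6.5]{SH24}}]\label{thm:rl}
Let $\RR$ be left-linear and $\phi,\psi\colon\RR\to\NN$. Suppose that the rules
of $\phi$-label $0$ commute with the rules of $\psi$-label $0$. Label backward
steps by $\phi$ and forward steps by $\psi$. Then $\RR$ is confluent if, for all
$(k,m)\neq(0,0)$, every parallel critical peak
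$t\pfrom^P_{\leq k}s\to^\epsilon_{\leq m}u$ has a conversion
\begin{equation}\label{eq:rl}
t\fromto^*_{<k}\cdot\pto_{\leq m}\cdot\fromto^*_{<\max(k,m)}v\pfrom^Q_{\leq k}
\cdot\fromto^*_{<m}u
\end{equation}
with $\Var(v,Q)\subseteq\Var(s,P)$, and the same holds with $\phi$ and $\psi$
interchanged.
\end{thm}

To derive it, take $\phi_1=\phi$, $\phi_2=\psi$ and the trivial order pair. In
each parallel step of \eqref{eq:rl}, move the redexes whose label is below the
stated bound into the middle segment. This preserves the variable condition. For
$k,m>0$ the result is \eqref{eq:upper}. For $m=0$ the last segment is empty, and
we get a direct closing. For $k=0$ the first segment is empty, and the mirror
image is a direct closing of the mirrored peak. Its variable condition holds
because its parallel step starts at a reduct of $s$.

Let $\PCPS(\RR,\CC)$ consist of the rules $s\to t$ and $s\to u$ for all parallel
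critical peaks $t\pfrom s\to u$ of $\RR$ such that $t\fromto^*_\CC u$ fails.

\begin{thm}[{\cite[Theorem~7.6]{SH24}}]\label{thm:pcps}
A left-linear TRS $\RR$ with a confluent subsystem $\CC$ is confluent if its
parallel critical pairs are joinable and $\PCPS(\RR,\CC)/\RR$ terminates.
\end{thm}

To derive it, give label $0$ to $\CC$ and label $1$ to the other rules. Take the
order pair $(\to^*_\RR,\to^+_{\PP/\RR})$ with $\PP=\PCPS(\RR,\CC)$. Every upper
or mixed peak satisfies $t\fromto^*_{s,1}u$. For either its ends are
$\CC$-convertible, or $s\succ t$ and $s\succ u$, in which case all steps of a
joining valley are below $(s,1)$. So upper peaks are decreasing, and mixed peaks
have closings with $v=w=u$.

The first criterion \cite[Theorem~5.4]{SH24} is the case
$\PCPS(\RR,\CC)=\varnothing$ of Theorem~\ref{thm:pcps}.

\section{Ordinary Critical Pairs}\label{sec:ordinary}

Shifted closings allow us to treat the redexes of a parallel critical peak one
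at a time. The resulting residual rules merely delete marks.

\begin{defi}
A TRS $\CC$ is \emph{copy-finite} if $\{\#(x)\to x\}/\CC$ terminates.
\end{defi}

No rule creates a mark. So infinitely many deletions are possible only if $\CC$
keeps copying marks.

\begin{lem}\label{lem:copy}
If $\Cd/\CC$ terminates, then $\CC$ is copy-finite. In particular, terminating
TRSs and non-duplicating TRSs are copy-finite.
\end{lem}

\begin{proof}
Consider an infinite sequence of $\CC$-steps and deletions. Erasing all marks
turns each $\CC$-step into a step by the same rule. Hence from some point on no
duplicating rule is used. From then on the number of marks never grows, and each
deletion lowers it.
\end{proof}

The converse fails for
$\CC=\{\m{a}\to\m{d}(\m{a}),\ \m{d}(x)\to\m{h}(x,x)\}$. Here $\Cd/\CC$ does not
terminate. Interpret $\m{a}$, $\m{d}(x)$, $\m{h}(x,y)$ and $\#(x)$ in $\NN$ as
$0$, $2x$, $x+y$ and $x+1$. Then $\CC$-steps preserve the value and deletions
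lower it, so $\CC$ is copy-finite.

Define $\CPS(\RR,\CC)$ like $\PCPS(\RR,\CC)$, but with ordinary critical peaks
only.

\begin{thm}\label{thm:ordinary}
Let $\RR$ be a left-linear TRS with a confluent and copy-finite subsystem $\CC$.
Then $\RR$ is confluent if its ordinary critical pairs are joinable and
$\CPS(\RR,\CC)/\RR$ terminates.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:main} with $\RR_1=\RR_2=\RR$. The rules of $\CC$ get
label $0$ and the others label $1$. The order pair is
$(\to^*_\RR,\to^+_{\PP/\RR})$ with $\PP=\CPS(\RR,\CC)$. Condition (a) holds, and
$\sim$ is $\fromto^*_\CC$.

Let $t\pfrom^Ps\to u$ be an upper or mixed peak. Choose $p\in P$, and let $s'$
result from $s$ by contracting the redex at $p$ alone. Put $Q=P\setminus\{p\}$.
Then $s'\pto^Qt$, and $s'\from s\to u$ is an instance of an ordinary critical
peak or of its mirror image. We distinguish two cases.
\begin{enumerate}
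\item If that critical pair is $\CC$-convertible, then $t\pfrom^Qs'\sim u$. We
have $s\succeq t$, $s\succeq s'$ and $\Var(t,Q)\subseteq\Var(s,P)$. So an upper
peak is decreasing, and a mixed peak has a closing with the residual rule
$t^P\to t^Q$.
\item Otherwise $s\succ s'$ and $s\succ u$. By joinability there is a conversion
$t\from^*s'\to^*\cdot\from^*u$, and all its steps are below $(s,1)$. So an upper
peak is decreasing, and a mixed peak has a descending closing with $v=w=u$.
\end{enumerate}
This proves (b). Moreover, every application of a rule in
$\KK_{i,1}\cup\DD_{i,1}$ is the deletion of one mark. Hence (c) follows from
copy-finiteness.
\end{proof}

For copy-finite $\CC$ this removes parallel critical pairs from
Theorem~\ref{thm:pcps}. The case $\CPS(\RR,\CC)=\varnothing$ does the same for
\cite[Theorem~5.4]{SH24}.

\begin{cor}\label{cor:closing}
A left-linear TRS is confluent if its ordinary critical pairs are convertible in
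a confluent and copy-finite subsystem.
\end{cor}

The criterion by critical-pair-closing systems~\cite{OH14,HNvOO19} has the same
hypotheses, except that it requires termination of $\Cd/\RR$ in place of
copy-finiteness. Termination of $\Cd/\RR$ implies that of $\Cd/\CC$, so this
criterion follows from Lemma~\ref{lem:copy}.

\begin{cor}\label{cor:terminating}
A left-linear TRS is confluent if its ordinary critical pairs are joinable by a
terminating subsystem.
\end{cor}

\begin{proof}
The critical pairs of the subsystem are among those of the TRS. So the subsystem
is confluent~\cite{KB70}, and it is copy-finite by Lemma~\ref{lem:copy}.
\end{proof}

Toyama's result \cite[Corollary~5.6]{SH24} reaches this conclusion from the
stronger assumption that all parallel critical pairs are closed.

\section{Separation and Counterexamples}\label{sec:limits}

Taking $\CC=\RR$ in a compositional criterion proves nothing. We exhibit a TRS
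for which the criteria of~\cite{SH24} admit no other choice.

\begin{exa}\label{ex:sep}
Write $T$ for $\m{f}(\m{a}(\m{o}),\m{a}(\m{o}))$, and let $\RR$ be the following
TRS.
\begin{align*}
\rho_1&\colon\m{a}(\m{o})\to\m{c}(T) &
\rho_4&\colon\m{f}(\m{e},x)\to\m{h}(x,x) &
\rho_6&\colon\m{g}(\m{o},x)\to\m{f}(\m{a}(\m{s}(x)),\m{a}(\m{e}))\\
\rho_2&\colon\m{f}(\m{a}(x),\m{a}(y))\to\m{g}(x,y) &
\rho_5&\colon\m{f}(x,\m{e})\to\m{h}(x,x) &
\rho_7&\colon\m{g}(x,\m{o})\to\m{f}(\m{a}(\m{s}(x)),\m{a}(\m{e}))\\
\rho_3&\colon\m{c}(x)\to\m{e} &&&
\rho_8&\colon\m{g}(\m{s}(x),\m{e})\to\m{h}(\m{a}(x),\m{a}(x))
\end{align*}
Only the two overlaps of $\rho_1$ into $\rho_2$ give critical pairs with
distinct ends. The first is joined as follows:
\begin{equation}\label{eq:join}
\begin{aligned}
\m{f}(\m{c}(T),\m{a}(x))&\to_{\rho_3}\m{f}(\m{e},\m{a}(x))
\to_{\rho_4}\m{h}(\m{a}(x),\m{a}(x)),\\
\m{g}(\m{o},x)&\to_{\rho_6}\m{f}(\m{a}(\m{s}(x)),\m{a}(\m{e}))
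\to_{\rho_2}\m{g}(\m{s}(x),\m{e})\to_{\rho_8}\m{h}(\m{a}(x),\m{a}(x)).
\end{aligned}
\end{equation}
The second is joined in the same way, with $\rho_5$ and $\rho_7$ in place of
$\rho_4$ and $\rho_6$. The subsystem $\{\rho_2,\dots,\rho_8\}$ terminates, by
the monotone interpretation
\begin{gather*}
\m{e}=0,\quad \m{o}=3,\quad \m{s}(x)=x,\quad \m{a}(x)=\m{c}(x)=x+1,\\
\m{h}(x,y)=x+y,\quad \m{f}(x,y)=\m{g}(x,y)=2x+2y+3 .
\end{gather*}
Hence $\RR$ is confluent by Corollary~\ref{cor:terminating}.
\end{exa}

\begin{prop}\label{prop:sep}
For the TRS $\RR$ of Example~\ref{ex:sep} the following hold.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:pcps}, and hence \cite[Theorem~5.4]{SH24}, applies
only with $\CC=\RR$.
\item[(b)] Theorem~\ref{thm:rl} applies only if $\phi$ and $\psi$ are
constantly $0$.
\item[(c)] The criterion by critical-pair-closing systems does not apply.
\end{enumerate}
\end{prop}

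\begin{proof}
The two terms in \eqref{eq:join} have no other common reduct, and each side
needs all the rules shown there. The same holds for the second critical pair. So
a confluent subsystem that closes both pairs contains $\rho_2,\dots,\rho_8$.

Next consider the parallel critical peak
$t=\m{f}(\m{c}(T),\m{c}(T))\pfrom T\to\m{g}(\m{o},\m{o})=u$. Let $Z$ be the set
of terms $\m{f}(v,w)$ and $\m{h}(v,w)$ in which $v$ and $w$ have root $\m{c}$ or
$\m{e}$. Let
\[
X=\{u\}\cup\{\m{f}(\m{a}(\m{s}(\m{o})),\m{a}(w))\mid w\fromto^*_\RR\m{e}\}.
\]
Then $t\in Z$, $u\in X$ and $X\cap Z=\varnothing$. Inspecting both sides of the
rules shows two facts. First, a forward or backward step can leave $Z$ only as a
backward $\rho_1$-step at position $1$ or $2$, and it then ends outside $X$.
Second, a forward or backward step can leave $X$ only as a root step by
$\rho_2$. For the latter, note that $\m{o}$ is convertible only to itself. It
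follows that
\begin{itemize}
\item[$(*)$] every conversion from $t$ to $u$ contains a backward $\rho_1$-step
and, later, a root step by $\rho_2$ in some direction.
\end{itemize}

(a) In each of the three peaks above, $T$ is an instance of the source and a
subterm of the inner reduct. If one of them contributed to $\PCPS(\RR,\CC)$,
that system would loop. So all three pairs are $\CC$-convertible. By the first
paragraph and $(*)$ we get $\CC=\RR$.

(b) By symmetry assume $\psi(\rho_2)\leq\phi(\rho_2)$. Put $k=\phi(\rho_1)$ and
$m=\psi(\rho_2)$, and suppose $(k,m)\neq(0,0)$. Apply $(*)$ to the conversion
\eqref{eq:rl} for $t$ and $u$, which has five segments. The backward
$\rho_1$-step has label $k$, so it is not in the first two segments. The later
root step has a label of at least $m$, so it is not in the last one. A root step
is not parallel to any other step, so the two are not both in the fourth
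segment. Thus the $\rho_1$-step is in the third, which forces $k<m$. But then
all steps in the third and fourth segments have labels below $m$, a
contradiction.

So $k=m=0$. As the two subsystems of label $0$ commute, $u$ reduces by rules of
$\phi$-label $0$ to a reduct of $t$. That reduct lies in $Z$, so the reduction
leaves $X$, and $\phi(\rho_2)=0$. The symmetric argument now gives
$\psi(\rho_1)=0$. Hence both subsystems contain $\rho_1$ and $\rho_2$. Applying
their commutation to the two critical peaks, in both orientations, puts all
remaining rules into both.

(c) The subsystem would contain the duplicating rule $\rho_4$. It is used in the
loop
$T\to^*\m{f}(\m{e},\m{a}(\m{o}))\to\m{h}(\m{a}(\m{o}),\m{a}(\m{o}))
\to\m{h}(\m{c}(T),\m{a}(\m{o}))$.
\end{proof}

Now make $\m{h}$ unary, replacing each $\m{h}(w,w)$ in the rules by $\m{h}(w)$.
The proof of (a) is unaffected. But the subsystem $\{\rho_2,\dots,\rho_8\}$ now
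has no duplicating rule, so the criterion by critical-pair-closing systems
applies. Thus \cite[Theorem~5.4]{SH24} does not subsume that criterion, even if
any proper subsystem may be chosen. This answers the question in the conclusion
of~\cite{SH24}.

We turn to the side conditions. It is known that Corollary~\ref{cor:closing}
needs one; see~\cite{HNvOO19}. The following family is modeled on L\'evy's
counterexample reported in~\cite{H80}. It rules out two natural replacements for
copy-finiteness, even in combination.

\begin{prop}\label{prop:counter}
For every $n\geq2$ there is a left-linear, non-confluent TRS with a confluent
and weakly normalizing subsystem that joins all parallel critical pairs with
$|P|<n$.
\end{prop}

\begin{proof}
Let $\m{f}$ have arity $n$, and read argument indices modulo $n$. Let $\CC$
consist of $\m{f}(\m{a},\dots,\m{a})\to\m{b}$, of
$\m{f}(\m{c},\dots,\m{c})\to\m{d}$, and of the $n$ rules
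\[
\m{f}(x_1,\dots,x_n)[\m{c}]_h\to\m{f}(x_1,\dots,x_n)[x_{h+1}]_h
\qquad(1\leq h\leq n),
\]
each of which overwrites an argument $\m{c}$ by its right neighbor. Put
$\RR=\CC\cup\{\m{a}\to\m{c}\}$. The term $\m{f}(\m{a},\dots,\m{a})$ has the two
normal forms $\m{b}$ and $\m{d}$, so $\RR$ is not confluent.

All overlaps within $\CC$ are at the root. Two overwriting rules with
non-adjacent indices can be applied in either order. In every other overlap of
distinct rules, one of the two steps leaves the term unchanged. So each critical
pair of $\CC$ is joined by at most one step on either side. By Toyama's
theorem~\cite{T88}, in the form \cite[Theorem~3.4]{SH24}, a left-linear TRS with
only such root overlaps is confluent.

If some argument of $\m{f}$ differs from $\m{c}$, overwriting removes all
arguments $\m{c}$. Normalizing arguments first, we see that $\CC$ is weakly
normalizing. Finally, the remaining non-trivial parallel critical pairs of $\RR$
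arise by contracting some arguments of $\m{f}(\m{a},\dots,\m{a})$. If fewer than
$n$ are contracted, overwriting restores $\m{f}(\m{a},\dots,\m{a})$, which
rewrites to $\m{b}$.
\end{proof}

For these TRSs, the proof of Theorem~\ref{thm:ordinary} verifies conditions (a)
and (b) of Theorem~\ref{thm:main} and provides closings for all mixed peaks. So
the termination requirement in (c) cannot be omitted either.

\section{Conclusion}\label{sec:conclusion}

We have shown that parallel critical pairs need only be decreasing modulo a
subsystem, provided that the residual system is relatively terminating. We close
with related work and with what remains open.

\subsection*{Measures on parallel steps}
Contracting one overlapping redex at a time goes back to Huet~\cite{H80}.
Measuring a parallel step at its target is an idea of Oyamaguchi and
Ohta~\cite{OO97}, and it is also used in \cite[Lemma~3.12]{SH24}. Labeling steps
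by predecessors of their sources comes from~\cite{vO08,HM11}. Its lexicographic
combination with rule labels comes from~\cite{ZFM15}. The new ingredient here is
a rank that only steps of the subsystem have to respect. This is what makes a
condition on $\CC$ alone sufficient.

\subsection*{Multi-steps and non-linear rules}
We do not claim to subsume criteria based on multi-steps. These include
development closedness~\cite{vO97}, hot-decreasingness~\cite{HNvOO19}, and
simultaneous critical pairs~\cite{O98}, which were recently extended to
commutation~\cite{Th26}. The same applies to the criterion of Liu, Dershowitz
and Jouannaud~\cite{LDJ14}, which admits non-left-linear rules.

\subsection*{Exact conditions}
Copy-finiteness is sufficient but not necessary. We have no characterization of
the subsystems for which ordinary critical pairs suffice. The counterexamples of
Proposition~\ref{prop:counter} close their critical pairs in several steps.
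Whether a side condition is needed when each pair is closed by at most one step,
in either direction, is part of L\'evy's Problem~13 in the RTA list~\cite{RTA}.
We leave it open.

\subsection*{Automation}
For finite TRSs and given closings, condition (c) consists of finitely many
relative termination problems. Copy-finiteness is a single such problem. We have
not implemented the criteria.

\end{document}
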